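\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\di}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Planckian Scattering from the Gravitational Surface Term:\\
All Orders in $\hbar$ and the First Correction in $R/b$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fabbrichesi, Pettorino, Veneziano and Vilkovisky expressed the leading semiclassical phase of Planckian scattering through surface terms, and tested their formula at lowest order in $R/b$. We extend it in both parameters. The full $\cS$-matrix of massless quanta is given by a closed formula in the first moments of the Bondi flux at past and future null infinity, with no separate term for the particles. Under two stated assumptions the formula is exact above four dimensions, and it holds to all loop orders in dimensional regularization. We then evaluate the surface term at the next order in $R/b$ for any number of massless particles. The result is a three-body phase which, in four dimensions, is infrared finite and elementary. It is checked against the focusing of null rays and the second-order bending of light.
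\end{abstract}

\section{Introduction and Outline}

A collision of massless quanta with $Gs\gg\hbar$ has two expansion parameters. Quantum corrections are governed by $\hbar/Gs$. The non-linearity of the gravitational field is governed by $R/b$, where $R=2G\sqrt s$ and $b$ is the impact parameter.

Fabbrichesi, Pettorino, Veneziano and Vilkovisky (FPVV)~\cite{FPVV} observed that the classical action of such a collision resides at infinity. They obtained
\begin{equation}
\cS\simeq\exp\frac{i}{\hbar}\bigl(S_K+S_{p_{ext}}\bigr)\,, \label{old}
\end{equation}
where $S_K$ is the gravitational surface term, which they wrote in terms of Bondi masses, and $S_{p_{ext}}$ is a boundary term for the particles. Equation~(\ref{old}) holds at leading order in $\hbar$, and its two-body test was the leading eikonal~\cite{tHooft,ACV}. For graviton loops FPVV gave a formal functional integral over metrics of zero scalar curvature.

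The boundary action has since been re-examined~\cite{Upadhyay}, and it now underlies a systematic path-integral formulation of the gravitational $\cS$-matrix~\cite{IKMM}, whose results are stated at tree level. On the classical side, the operator $-i\ln\cS$~\cite{DPV} has been related to the on-shell action~\cite{Magnus} and to time delays~\cite{GLP}.

Higher orders in $R/b$ have been studied mostly for two bodies~\cite{ACV,review,ADGR}. There the first classical correction to the massless phase is of relative order $R^2/b^2$. With three or more bodies a correction appears at order $R/b$, that is at order $G^2$, and the sum of two-body phases~\cite{multi} no longer suffices. For massive bodies this order is known as an effective action with unevaluated world-line integrals~\cite{LPSW} and as a momentum-space potential~\cite{JS}. The Fourier transform of that potential was obtained in~\cite{JS} only after expanding in the velocities, which excludes the Planckian regime.

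This paper has two results.
\begin{itemize}
\item The complete $\cS$-matrix is determined by the gravitational surface term alone. If $Q_\pm$ are the first moments in time of the Bondi flux through $\cI^\pm$, then
\begin{equation}
\cS=\lim_{\lambda\to\infty}e^{-i\lambda Q_-/\hbar}\,e^{i\lambda Q_+/\hbar}\,. \label{new}
\end{equation}
Nothing is expanded in $\hbar$ or in $R/b$.
\item For any number of massless particles, the classical phase at order $G^2$ is a sum over triples of the elementary function~(\ref{chi4}).
\end{itemize}
We have not found either formula in the literature. Several ingredients of the first are known. The first moment of a null energy flux generates dilatations of the null coordinate~\cite{lightray}. The energy derivative of $\cS$ is a time delay~\cite{Smith}, and relations between $\cS$ and the dilatation operator are used in gauge theory~\cite{CHW}. Limits of the form~(\ref{new}) are M{\o}ller operators, and they also occur for modular flows~\cite{PRSS}.

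In section~2 we express $S_K$ through $Q_\pm$ in $D$ dimensions. In section~3 we derive~(\ref{new}) and its loop expansion. Section~4 applies it to many-body collisions, with the two main integrals deferred to the Appendix. Section~5 gives two checks of the three-body phase, and section~6 states the limits of the results.

We use the signature $(-,+,\dots,+)$ and set $c=\hbar=1$. We work in $D>4$ and reach four dimensions as a limit.

\section{The Surface Term and the Bondi Masses}

Let $\gt^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}=\eta^{\mu\nu}-h^{\mu\nu}$ in asymptotically Cartesian coordinates, and let $\gt_{\mu\nu}$ be its inverse. Adding the surface term to the Einstein--Hilbert action removes the second derivatives. This leaves $S_g=\int\di^Dx\,\cL$, with~\cite{Goldberg}
\begin{align}
16\pi G\,\cL={}&-\frac14\,\gt^{\rho\sigma}\Bigl(\gt_{\mu\alpha}\gt_{\nu\beta}-\frac{\gt_{\mu\nu}\gt_{\alpha\beta}}{D-2}\Bigr)\partial_\rho\gt^{\mu\nu}\partial_\sigma\gt^{\alpha\beta}\nonumber\\
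&+\frac12\,\gt_{\mu\nu}\,\partial_\rho\gt^{\mu\sigma}\partial_\sigma\gt^{\nu\rho}\,. \label{L}
\end{align}
Each massless particle has the action
\begin{equation}
\int\di\tau\,\bigl(p\cdot\dot x-\tfrac12p^2+V\bigr)\,,\qquad V=\tfrac12h^{\mu\nu}(x)\,p_\mu p_\nu\,, \label{particle}
\end{equation}
with the constraint $\gt^{\mu\nu}p_\mu p_\nu=0$. Its stress tensor $T^\mu{}_\nu$ is traceless. The scalar curvature of a solution therefore vanishes, and $S_g$ equals the surface term $S_K$.

To evaluate it, consider Einstein's conserved energy-momentum complex
\begin{equation}
\Theta^\mu{}_\nu=\delta^\mu_\nu\,\cL-\frac{\partial\cL}{\partial(\partial_\mu\gt^{\alpha\beta})}\,\partial_\nu\gt^{\alpha\beta}+\sqrt{-g}\,T^\mu{}_\nu\,.
\end{equation}
Since $\cL$ is quadratic in derivatives, $\partial_\mu(x^\nu\Theta^\mu{}_\nu)=\Theta^\mu{}_\mu=(D-2)\cL$. Hence
\begin{equation}
(D-2)\,S_K=\Bigl[\int\di^{D-1}x\;x^\nu\Theta^0{}_\nu\Bigr]_{t=-\infty}^{t=+\infty}\,. \label{virial}
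\end{equation}

Suppose that the system disperses into free particles and waves. Their mutual energy falls as $|t|^{3-D}$, so it contributes ${\cal O}(|t|^{4-D})$ to~(\ref{virial}) and drops out. The flux at spatial infinity vanishes by the same power counting.

With $u=t-r$ and $v=t+r$, a particle of energy $E$ contributes $p\cdot x$. This is $-Eu$ if it leaves through $\cI^+$ at time $u$, and $-Ev$ if it enters through $\cI^-$ at time $v$.

For the waves we use transverse traceless coordinates, in which each polarization is a canonical scalar $\Phi$ with
\begin{equation}
x^\nu\Theta^0{}_\nu=-\frac u4(\partial_t\Phi-\partial_r\Phi)^2-\frac v4(\partial_t\Phi+\partial_r\Phi)^2-\frac t2|\nabla_\perp\Phi|^2\,.
\end{equation}
At late times $\Phi\to r^{-(D-2)/2}\varphi(u,\Omega)$. The last two terms then integrate to ${\cal O}(1/t)$, and the first gives $-\int\di u\,\di\Omega\;u\,(\partial_u\varphi)^2$. Early times are treated in the same way.

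Every contribution is thus an energy flux weighted by its time of passage. The Bondi mass-loss law~\cite{TKS} identifies the total fluxes with $-\di M_+/\di u$ and $\di M_-/\di v$. Defining
\begin{equation}
Q_+=-\int\di u\;u\,\frac{\di M_+}{\di u}\,,\qquad Q_-=\int\di v\;v\,\frac{\di M_-}{\di v}\,, \label{Q}
\end{equation}
we obtain
\begin{equation}
S_K=-\frac{Q_+-Q_-}{D-2}=-\frac1{D-2}\int\di t\,\bigl[M_+(t)+M_-(t)-M_0\bigr]\,, \label{SK}
\end{equation}
where $M_0$ is the ADM mass. The surface term measures the energy-weighted time delay of the collision.

The expression of FPVV, with the symmetric cutoff of their section~5.2, equals $-\frac12(Q_++Q_-)$. It agrees with~(\ref{SK}) at $D=4$ when $Q_-=0$, as in their example. The relative sign in~(\ref{SK}) makes $S_K$ independent of the origin of time.

\section{The $\cS$-matrix to All Orders in $\hbar$}

\subsection{Assumptions}

We make two assumptions about the quantum theory in $D>4$.
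\begin{itemize}
\item[(a)] Every state $f$ in the Fock space of the massless quanta defines states $|f,\In\rangle$ and $|f,\Out\rangle$, and both maps preserve inner products. The radiative fields at $\cI^\mp$ act on these states as free fields, and the Bondi fluxes are their normal-ordered energy fluxes.
\item[(b)] The interaction switches off at low energy. If $f$ is normalized and $f_\lambda$ is the same state with all momenta multiplied by $e^{-\lambda}$, then $\langle f_\lambda,\Out|f_\lambda,\In\rangle\to1$ as $\lambda\to\infty$.
\end{itemize}
Assumption (b) holds at each order of perturbation theory in Einstein gravity, since every connected amplitude carries a positive power of $GE^{D-2}$. We do not assume that the states $|f,\Out\rangle$ are complete, and we assume nothing about the dynamics at high energy.

\subsection{The Exact Formula}

With a sum over species and polarizations understood, write
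\begin{equation}
\varphi(u,\Omega)=\int_0^\infty\frac{\di\omega}{\sqrt{4\pi\omega}}\Bigl(a_+(\omega,\Omega)\,e^{-i\omega u}+\text{h.c.}\Bigr)\,,
\end{equation}
where $[a_+,a_+^\dagger]$ is a unit delta function. By (a),
\begin{equation}
Q_+=\int\di u\,\di\Omega\;u:\!(\partial_u\varphi)^2\!:\;=\int\di\omega\,\di\Omega\;a_+^\dagger\bigl(-i\omega\partial_\omega-\tfrac i2\bigr)a_+\,. \label{Qop}
\end{equation}
The terms $a_+a_+$ and $a_+^\dagger a_+^\dagger$ are supported at zero frequency and vanish between wave packets. The same expression holds for $Q_-$ in terms of the incoming oscillators. The antipodal map and a constant phase in their definition do not affect it.

Exponentiating~(\ref{Qop}) replaces each one-particle wave function $\psi(\omega)$ by $e^{\lambda/2}\psi(e^\lambda\omega)$. Therefore
\begin{equation}
e^{i\lambda Q_+}|f,\Out\rangle=|f_\lambda,\Out\rangle\,,\qquad e^{i\lambda Q_-}|f,\In\rangle=|f_\lambda,\In\rangle\,.
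\end{equation}
It follows that
\begin{equation}
|f,\Out\rangle-e^{-i\lambda Q_+}e^{i\lambda Q_-}|f,\In\rangle=e^{-i\lambda Q_+}\bigl(|f_\lambda,\Out\rangle-|f_\lambda,\In\rangle\bigr)\,.
\end{equation}
We take the inner product with any normalized state $|i,\In\rangle$ and use the Cauchy--Schwarz inequality:
\begin{align}
&\Bigl|\langle f,\Out|i,\In\rangle-\langle f,\In|\,e^{-i\lambda Q_-}e^{i\lambda Q_+}|i,\In\rangle\Bigr|\nonumber\\
&\qquad\le\Bigl(2-2\re\langle f_\lambda,\Out|f_\lambda,\In\rangle\Bigr)^{1/2}\,. \label{bound}
\end{align}
By (b) the right-hand side tends to zero. This proves~(\ref{new}).

The error in~(\ref{bound}) is set by a low-energy amplitude and is uniform in the initial state. The formula therefore covers collisions with $R/b$ of order one, whatever is formed at intermediate times. It also applies if part of the probability is lost to remnants or behind a horizon.

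\subsection{Loop Expansion and Classical Limit}

Now let $\cS$ be unitary on Fock space, as it is in perturbation theory. In the basis of incoming states, $Q_+=\cS^\dagger Q_-\cS$.

Lowering all momenta by $e^{-\lambda}$ is equivalent, by dimensional analysis, to lowering $G$ with all other couplings fixed in Planck units:
\begin{equation}
e^{-i\lambda Q_-}\,\cS(G)\,e^{i\lambda Q_-}=\cS\bigl(Ge^{-(D-2)\lambda}\bigr)\,.
\end{equation}
Differentiating at $\lambda=0$ gives $[Q_-,\cS]=-i(D-2)\,G\partial_G\cS$. The operator version of~(\ref{SK}) is then
\begin{equation}
\hat S_K\equiv-\frac{Q_+-Q_-}{D-2}=i\,\cS^\dagger\,G\partial_G\cS\,. \label{Schwinger}
\end{equation}
This is Schwinger's action principle, with the derivative of the action written as an operator at infinity. Since $\cS\to1$ as $G\to0$,
\begin{equation}
\cS={\rm P}\exp\Bigl(-i\int_0^G\frac{\di G'}{G'}\,\hat S_K(G')\Bigr)\,, \label{ordered}
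\end{equation}
with larger couplings ordered to the right. Only dimensional analysis and unitarity entered, so~(\ref{ordered}) holds at every loop order in dimensional regularization. The particle term $S_{p_{ext}}$ is no longer needed.

Write $\cS=e^{i\chi}$, as in~\cite{DPV}. Then~(\ref{Schwinger}) reads
\begin{equation}
\hat S_K=-\int_0^1\di\xi\;e^{-i\xi\chi}\,(G\partial_G\chi)\,e^{i\xi\chi}\,.
\end{equation}
In Einstein gravity $\chi=\chi^{(1)}+\chi^{(3/2)}+\chi^{(2)}+\dots$, where the superscript is the power of $G$. The first commutator enters at order $G^{5/2}$, and so
\begin{equation}
\chi^{(1)}=-S_K^{(1)}\,,\qquad\chi^{(2)}=-\tfrac12S_K^{(2)}\,. \label{orders}
\end{equation}

In the classical limit, with no incoming radiation, $S_K$ is evaluated on the retarded solution. Both sides of~(\ref{orders}) become functions of the incoming positions and momenta. With $\{x^\mu,p_\nu\}=\delta^\mu_\nu$, a particle observable changes by~\cite{Magnus}
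\begin{equation}
\Delta O=\{\chi^{(1)}+\chi^{(2)},O\}+\tfrac12\{\chi^{(1)},\{\chi^{(1)},O\}\}+{\cal O}(G^3)\,. \label{obs}
\end{equation}

\section{Many-Body Collisions}

Consider particles arriving along the null lines $x_a+p_a\tau$, no two of which are parallel or intersect. We write $p_{ab}=p_a\cdot p_b=-s_{ab}/2$.

\subsection{Leading Eikonal Approximation}

At first order the field is a sum of Aichelburg--Sexl shock waves~\cite{AS},
\begin{equation}
h^{\mu\nu}_{(1)}=\sum_ap_a^\mu p_a^\nu\,\phi_a\,,\qquad\phi_a=\delta\bigl(p_a\cdot(x-x_a)\bigr)\,F(|x-x_a|)\,. \label{shocks}
\end{equation}
The profile solves $\nabla^2F=-16\pi G\,\delta^{(D-2)}$:
\begin{equation}
F(\rho)=4G\,\Gamma\Bigl(\frac{D-4}2\Bigr)(\pi\rho^2)^{(4-D)/2}\;\longrightarrow\;-4G\ln\frac{\rho^2}{L^2}\,. \label{F}
\end{equation}
The pole at $D=4$ has been absorbed in $L$.

Particle $a$ crosses shock $b$ at $\tau_{ab}=-p_b\cdot(x_a-x_b)/p_{ab}$. Along its free path,
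\begin{equation}
V_a(\tau)=\sum_{b\ne a}\chi_{ab}\,\delta(\tau-\tau_{ab})\,,\qquad\chi_{ab}=\tfrac14s_{ab}F(|B_{ab}|)\,, \label{V}
\end{equation}
where $B_{ab}$ is the part of $x_a-x_b$ orthogonal to $p_a$ and $p_b$. The self-field drops out: its coefficient has a double zero at $p=p_a$, and $F(0)=0$ in dimensional regularization.

Let $q_{ab}=\partial\chi_{ab}/\partial x_a$, which is parallel to $B_{ab}$. The other derivatives we need are
\begin{equation}
\frac{\partial\chi_{ab}}{\partial p_a}=\frac{\chi_{ab}\,p_b}{p_{ab}}+\tau_{ab}\,q_{ab}\,,\qquad
\frac{\partial\tau_{ab}}{\partial x_a}=-\frac{p_b}{p_{ab}}\,,\qquad
\frac{\partial\tau_{ab}}{\partial p_a}=-\frac{\tau_{ab}\,p_b}{p_{ab}}\,. \label{grad}
\end{equation}

The crossing changes $p_a$ by $q_{ab}$ and $x_a$ by $-\partial\chi_{ab}/\partial p_a$. It therefore adds $\chi_{ab}-q_{ab}\cdot x_a$ to the Bondi moment $-p_a\cdot x_a$. A pair contributes
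\begin{equation}
2\chi_{ab}-q_{ab}\cdot B_{ab}=(D-2)\,\chi_{ab}
\end{equation}
to $Q_+-Q_-$. Equations~(\ref{SK}) and~(\ref{orders}) give $\chi^{(1)}=\sum_{a<b}\chi_{ab}$, the known eikonal. Its pole at $D=4$ is the Coulomb phase $2Gs/(D-4)$~\cite{Weinberg}, which depends only on the total momentum.

\subsection{The Surface Term at Second Order}

As in the leading-order calculation of FPVV, the field equations let us gain one order. Let $S_2,S_3,\dots$ be the parts of $S_g$ of degree $2,3,\dots$ in $h$. Write the coupling to the particles as
\begin{equation}
I=\tfrac12\int h^{\mu\nu}t_{\mu\nu}\,,\qquad t_{\mu\nu}=\sum_a\int\di\tau\;p_{a\mu}p_{a\nu}\,\delta^{(D)}\bigl(x-x_a(\tau)\bigr)\,.
\end{equation}
Contracting the field equation with $h$ gives $2S_2+3S_3+\dots+I=0$. Hence
\begin{equation}
S_K=-\tfrac12(I+S_3)+{\cal O}(G^3)\,. \label{step1}
\end{equation}

The second-order part of $I$ is $\frac12\int(h_{(1)}t_{(1)}+h_{(2)}t_{(0)})$, where subscripts count powers of $G$. Contract the first-order field equation with $h_{(2)}$ and the second-order one with $h_{(1)}$. The symmetry of the quadratic form $S_2$ then gives
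\begin{equation}
\tfrac12\int h_{(2)}t_{(0)}=\tfrac12\int h_{(1)}t_{(1)}+3S_3[h_{(1)}]\,. \label{step2}
\end{equation}
The boundary terms in these two steps fall as $|t|^{4-D}$, as in section~2. Terms quadratic in the radiation field start at order $G^3$.

Equations~(\ref{step1}) and~(\ref{step2}) give $S_K^{(2)}=-\frac12\int h_{(1)}t_{(1)}-2S_3[h_{(1)}]$. The quantity $\frac12\int h_{(1)}t_{(1)}$ is the change of $\sum_a\int\di\tau\,V_a$ caused by the first-order deflections. By~(\ref{particle}), the parameters of a free line evolve according to $\di O/\di\tau=\{V_a(\tau),O\}$. Using~(\ref{orders}) we find
\begin{equation}
\chi^{(2)}=S_3[h_{(1)}]+\frac12\sum_a\int_{\tau'<\tau}\di\tau\,\di\tau'\,\{V_a(\tau'),V_a(\tau)\}\,. \label{chi2}
\end{equation}
The brackets act on the variables of particle $a$. Only the first-order metric appears, and the second term has the form of a Magnus term~\cite{Magnus}.

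\subsection{The Three-Body Phase}

We show in the Appendix that~(\ref{chi2}) receives contributions only from three distinct particles, so that
\begin{equation}
\chi^{(2)}=\sum_{a<b<c}\chi_{abc}\,.
\end{equation}

Three shock fronts meet on a space-like $(D-3)$-plane $\Sigma$, orthogonal to all three momenta. Define
\begin{equation}
N=\sqrt{-2p_{12}p_{23}p_{31}}=\tfrac12\sqrt{s_{12}s_{23}s_{31}}\,,\qquad e_1=\frac{p_{13}\,p_2-p_{12}\,p_3}N\,,
\end{equation}
with $e_2$ and $e_3$ given by cyclic permutation. Each $e_a$ is a unit vector orthogonal to $p_a$ and to $\Sigma$. If the origin is on $\Sigma$, we can slide $x_a$ along its line until
\begin{equation}
x_a=y_a\,e_a+z_a\,,\qquad z_a\in\Sigma\,.
\end{equation}
For an arbitrary origin, $z_a$ is the component of $x_a$ along $\Sigma$, and
\begin{equation}
Ny_1=p_{13}\,p_2\cdot(x_1-x_2)-p_{12}\,p_3\cdot(x_1-x_3) \label{y}
\end{equation}
together with its cyclic images.

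The sign $\sigma_1=\sgn y_1$ is positive when particle 1 crosses shock 2 before shock 3. The two-body impact parameters are $B_{ab}^2=(y_a+y_b)^2+(z_a-z_b)^2$. We abbreviate
\begin{equation}
F_{ab}=F(|B_{ab}|)\,,\qquad F_a=F\Bigl(\sqrt{y_a^2+(z-z_a)^2}\Bigr)\,,\qquad\nabla_a=(\partial_{y_a},\partial_{z_a})\,.
\end{equation}
The two terms of~(\ref{chi2}) are evaluated in~(\ref{lineresult}) and~(\ref{bulkresult}). Their delta functions cancel, and the sum is
\begin{align}
\chi_{123}=\frac N8\sum_{\rm cyc}\Bigl[\,&|y_1|\,\nabla_1F_{12}\cdot\nabla_1F_{13}-\sigma_1\,\partial_{y_1}(F_{12}F_{13})\nonumber\\
&-\frac1{8\pi G}\int_\Sigma\di^{D-3}z\;F_1\,\nabla_2F_2\cdot\nabla_3F_3\Bigr]\,. \label{chiD}
\end{align}

Before taking $D\to4$ we show that~(\ref{chiD}) is unchanged when a constant $C$ is added to $F$. The Fourier transform of $F_a$ along $\Sigma$ is $8\pi G\,e^{-|k||y_a|-ik\cdot z_a}/|k|$. Parseval's identity gives, in any $D$,
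\begin{equation}
\int_\Sigma\di^{D-3}z\;\nabla_2F_2\cdot\nabla_3F_3=-8\pi G\,(\sigma_2+\sigma_3)\,\partial_{y_2}F_{23}\,.
\end{equation}
The third term in the sum~(\ref{chiD}) thus changes by $C\sum_{\rm cyc}(\sigma_2+\sigma_3)\partial_{y_2}F_{23}$, and the second changes by the opposite amount. We may therefore remove the pole from $F$ first and then set $D=4$, with no finite remainder.

In four dimensions $z_a$ is a real number. Introduce
\begin{equation}
\beta_{ab}=y_a+y_b-i(z_a-z_b)\,,\qquad\gamma_{ab}=|y_a|+|y_b|-i(z_a-z_b)\,,
\end{equation}
so that $|\beta_{ab}|=|B_{ab}|$. With $L=1$, the first two terms in the bracket of~(\ref{chiD}) are
\begin{equation}
64G^2\re\Bigl[\frac{|y_1|}{\beta_{12}\beta_{31}}-\sigma_1\Bigl(\frac{\ln|\beta_{31}|}{\beta_{12}}+\frac{\ln|\beta_{12}|}{\beta_{31}}\Bigr)\Bigr]\,.
\end{equation}
The third is $64G^2\re J_1$, where, with $w_a=z_a+iy_a$,
\begin{equation}
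J_1=\frac1{2\pi}\int_{-\infty}^\infty\frac{\di z\;\ln|z-w_1|^2}{(z-w_2)(z-\bar w_3)}\,.
\end{equation}
Split the logarithm as $\ln\bigl(|y_1|-i(z-z_1)\bigr)+\ln\bigl(|y_1|+i(z-z_1)\bigr)$. The first part is analytic in the upper half-plane and the second in the lower one. Closing each contour accordingly, and using $w_2-\bar w_3=i\beta_{23}$, we get
\begin{equation}
J_1=\frac{\sigma_2\ln|\gamma_{12}|+\sigma_3\ln|\gamma_{31}|-i\arg\gamma_{12}-i\arg\gamma_{31}}{\beta_{23}}\,,
\end{equation}
with the arguments between $-\pi/2$ and $\pi/2$. Collecting the terms with the same denominator gives our second result:
\begin{align}
\chi_{123}={}&4G^2\sqrt{s_{12}s_{23}s_{31}}\;\re\sum_{\rm cyc}\Biggl\{\frac{|y_1|}{\beta_{12}\beta_{31}}\nonumber\\
&+\frac1{\beta_{23}}\Bigl[\sigma_2\ln\Bigl|\frac{\gamma_{12}}{\beta_{12}}\Bigr|+\sigma_3\ln\Bigl|\frac{\gamma_{31}}{\beta_{31}}\Bigr|-i\arg\gamma_{12}-i\arg\gamma_{31}\Bigr]\Biggr\}\,. \label{chi4}
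\end{align}

This phase is Lorentz invariant, symmetric in the three particles and independent of the infrared scale. Through~(\ref{obs}) it determines the order-$G^2$ deflections of any number of massless particles. It also gives the Bondi time delay at this order, $(Q_+-Q_-)^{(2)}=4\sum\chi_{abc}$.

\subsection{A Symmetric Collision}

Take $n$ quanta of energy $E=\sqrt s/n$, moving in a plane and related by rotations through $2\pi/n$. Let each pass the centre at distance $b$, so that $J=b\sqrt s$.

All the shocks go through the centre at the same instant. For each triple, $z_a=0$ and $y_1=y_2=y_3=\pm b$, and~(\ref{chi4}) reduces to $6G^2N/b$. Here $N=2E^3A$, where $A$ is the area of the triangle that the three directions form on the unit circle.

Writing each area as a sum over oriented edges, the total over all triples is
\begin{equation}
\sum A=\frac n2\sum_{k=1}^{n-1}(n-k-1)\sin\frac{2\pi k}n=\frac{n^2}4\cot\frac\pi n\,.
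\end{equation}
Therefore
\begin{equation}
\chi=-Gs\ln\frac{4b^2}{L^2}+\frac{3G^2s^{3/2}}{nb}\cot\frac\pi n+\dots\,.
\end{equation}
The flow~(\ref{obs}) preserves the symmetry, and it turns each particle through the angle
\begin{equation}
\theta=-\frac{\partial\chi}{\partial J}=\frac Rb+\frac3{4n}\cot\frac\pi n\;\frac{R^2}{b^2}+\dots\,.
\end{equation}
The leading deflection is independent of $n$. The correction vanishes for $n=2$, in agreement with~\cite{ACV}, and increases the deflection for every $n\ge3$.

\section{Two Checks}

\subsection{Focusing by Two Shocks}

At $y_1=0$ particle 1 crosses two shocks simultaneously. The separate terms of~(\ref{chi2}) are singular there, but the physical singularity should involve only the curvatures of the shocks.

Take $y_2,y_3>0$ and set $y=y_1$, $\mu=\beta_{12}-y$, $\nu=\beta_{31}-y$. Let $\ell_\mu=\ln\frac{\mu+y}{\mu-y}$, and similarly for $\ell_\nu$. The expressions~(\ref{chi4}) for $y>0$ and $y<0$, each continued analytically, differ by $8G^2N$ times
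\begin{equation}
\re\Bigl[\frac{2y}{(\mu+y)(\nu+y)}+\frac{\ell_\mu+\ell_\nu}{\mu+\nu}-\frac{\ell_\mu}{\nu+y}-\frac{\ell_\nu}{\mu+y}\Bigr]=\frac43\,y^3\re\frac1{\mu^2\nu^2}+{\cal O}(y^4)\,.
\end{equation}
The orders $y$ and $y^2$ cancel. The leading non-smooth term is
\begin{equation}
\nabla_1^2\chi_{123}\simeq32G^2N\,|y_1|\,\re\frac1{\beta_{12}^2\beta_{31}^2}\,. \label{kink}
\end{equation}

Now treat particle 1 as one ray of a parallel beam, whose outgoing expansion is the transverse Laplacian of its phase. Shock $b$ gives the beam a shear $H_b=\nabla_1\nabla_1\chi_{1b}$. In vacuum, Raychaudhuri's equation says that the expansion decreases at a rate equal to the squared shear.

The cross term is thus $-2\tr(H_2H_3)\,[\tau-\max(\tau_{12},\tau_{13})]$. Its non-smooth part is $\tr(H_2H_3)\,|\tau_{13}-\tau_{12}|$. From~(\ref{V}) and~(\ref{y}),
\begin{equation}
\tr(H_2H_3)=8G^2s_{12}s_{13}\re\frac1{\beta_{12}^2\beta_{31}^2}\,,\qquad|\tau_{13}-\tau_{12}|=\frac{4N|y_1|}{s_{12}s_{13}}\,.
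\end{equation}
The product is exactly~(\ref{kink}).

\subsection{Bending by a Spherical Cloud}

The second check tests the smooth part of the phase. Consider an isotropic cloud of massless particles which reach their closest approach $b_a$ to the origin at $t=0$. By Birkhoff's theorem, an outer particle should move in the Schwarzschild field of the inner ones.

All the shocks contain the origin, so $(y_a,z_a)$ is uniformly distributed on a circle of radius $b_a$, independently of the momenta. The average of~(\ref{chiD}) therefore factorizes. Averaging $F$ over a circle of radius $b_a$ gives $-8G\ln[\max(\rho,b_a)/L]$.

Let $b_1>b_2,b_3$ and choose $L=b_1$, so that the averaged profile of particle 1 vanishes inside its circle. Of the terms without an integral, only one survives:
\begin{equation}
\bigl\langle|y_1|\,\nabla_1F_{12}\cdot\nabla_1F_{13}\bigr\rangle=\frac{2b_1}\pi\,\frac{64G^2}{b_1^2}=\frac{128G^2}{\pi b_1}\,.
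\end{equation}
Each of the three integrals gives the same amount:
\begin{equation}
\frac{64G^2}\pi\int_{|z|>b_1}\frac{\di z}{z^2}\,\ln\frac{|z|}{b_1}=\frac{128G^2}{\pi b_1}\,.
\end{equation}

Next, $N=\frac12E_1E_2E_3\,d_{12}d_{23}d_{31}$, where $d_{ab}$ are the chords between the directions of motion on the unit sphere. The Bernstein--Reznikov integral~\cite{BR} states that
\begin{equation}
\bigl\langle(d_{12}d_{23}d_{31})^{2\kappa}\bigr\rangle=\frac{64^\kappa\,\Gamma(\kappa+1)^3\,\Gamma(3\kappa+2)}{\Gamma(2\kappa+2)^3}\,,
\end{equation}
which is $15\pi^2/64$ at $\kappa=\frac12$. Altogether,
\begin{equation}
\langle\chi_{123}\rangle=\frac18\cdot\frac{15\pi^2}{128}E_1E_2E_3\cdot\frac{512G^2}{\pi b_1}=\frac{15\pi}2\,\frac{G^2E_1E_2E_3}{b_1}\,.
\end{equation}

The inner radii have dropped out, as Birkhoff's theorem requires. Summing over pairs in a cloud of total energy $M$ gives the phase $\frac{15\pi}4G^2M^2E_1/b_1$. The corresponding deflection is $\frac{15\pi}4(GM/b_1)^2$, the known second-order bending of light~\cite{ES}.

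\section{Limits of the Results}

Equation~(\ref{new}) shows that the surface term fixes the scattering with all graviton loops included. Like~(\ref{old}), it is a representation: evaluating $Q_+$ on incoming states still requires solving the dynamics.

Its non-perturbative validity rests on assumptions (a) and (b), which are physical hypotheses about quantum gravity. In exactly four dimensions (a) fails, because of the infrared divergences. There we claim~(\ref{ordered}) only order by order in dimensional regularization.

The phase~(\ref{chi4}) has a finite four-dimensional limit. It is classical, it applies to massless particles without spin, and it is the first term of a weak-field expansion. It gives no information on the threshold for collapse.

\appendix
\section{Calculation of the Three-Body Term}

\subsection{The World-Line Term}

For a single shock, (\ref{grad}) gives $\{\chi_{ab},\tau_{ab}\}=0$, because $p_b^2=p_b\cdot q_{ab}=0$. The bracket in~(\ref{chi2}) therefore needs two different shocks.

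Take particle 1 and shocks 2 and 3, and let
\begin{equation}
T=\tau_{13}-\tau_{12}=\frac{Ny_1}{p_{12}\,p_{13}}\,.
\end{equation}
The two orderings combine into a factor $\frac12\sgn(\tau-\tau')$. Inserting~(\ref{V}), the contribution is
\begin{align}
&\tfrac12\sgn T\,\{\chi_{12},\chi_{13}\}+\delta(T)\bigl(\chi_{13}\{\chi_{12},\tau_{13}\}-\chi_{12}\{\tau_{12},\chi_{13}\}\bigr)\nonumber\\
&\qquad-\delta'(T)\,\chi_{12}\chi_{13}\{\tau_{12},\tau_{13}\}\,. \label{line}
\end{align}

Let $\zeta=p_{23}/(p_{12}p_{13})$. From~(\ref{grad}), $\{\tau_{12},\tau_{13}\}=\zeta T$. Up to terms proportional to $T$, we also have $\{\chi_{12},\tau_{13}\}=\zeta\chi_{12}$ and $\{\tau_{12},\chi_{13}\}=-\zeta\chi_{13}$. The singular terms in~(\ref{line}) thus add up to
\begin{equation}
3\zeta\,\chi_{12}\chi_{13}\,\delta(T)=-\frac{3N}8\,\delta(y_1)\,F_{12}F_{13}\,.
\end{equation}

For the remaining bracket we need the impact vectors,
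\begin{align}
B_{12}&=(y_1+y_2)\Bigl(e_1+\frac{p_{23}}Np_1\Bigr)+z_1-z_2\,,\nonumber\\
B_{13}&=(y_1+y_3)\Bigl(e_1-\frac{p_{23}}Np_1\Bigr)+z_1-z_3\,.
\end{align}
They imply
\begin{gather}
q_{12}\cdot q_{13}=\tfrac14p_{12}p_{13}\,\nabla_1F_{12}\cdot\nabla_1F_{13}\,,\nonumber\\
p_3\cdot q_{12}=\tfrac N2\,\partial_{y_1}F_{12}\,,\qquad p_2\cdot q_{13}=-\tfrac N2\,\partial_{y_1}F_{13}\,.
\end{gather}
By~(\ref{grad}),
\begin{equation}
\{\chi_{12},\chi_{13}\}=T\,q_{12}\cdot q_{13}-\tfrac12F_{13}\,p_3\cdot q_{12}+\tfrac12F_{12}\,p_2\cdot q_{13}\,.
\end{equation}
Summing~(\ref{line}) over the three particles, we obtain
\begin{equation}
\frac N8\sum_{\rm cyc}\Bigl[|y_1|\,\nabla_1F_{12}\cdot\nabla_1F_{13}-\sigma_1\partial_{y_1}(F_{12}F_{13})-3\,\delta(y_1)F_{12}F_{13}\Bigr]\,. \label{lineresult}
\end{equation}

\subsection{The Cubic Term}

For a traceless field, the cubic part of~(\ref{L}) is
\begin{equation}
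16\pi G\,\cL_3=\tfrac14h^{\rho\sigma}\partial_\rho h^{\mu\nu}\partial_\sigma h_{\mu\nu}-\tfrac12h_{\mu\alpha}\partial_\rho h^{\mu\nu}\partial^\rho h^\alpha{}_\nu+\tfrac12h_{\mu\nu}\partial_\rho h^{\mu\sigma}\partial_\sigma h^{\nu\rho}\,.
\end{equation}
Insert~(\ref{shocks}) and write $D_a=p_a\cdot\partial$. Since $p_a^2=0$ and $D_a\phi_a=0$, every term with a repeated label vanishes. A triple contributes
\begin{equation}
\sum_{\rm cyc}\phi_1\Bigl[\tfrac12p_{23}^2\,D_1\phi_2\,D_1\phi_3+p_{12}p_{13}\,D_3\phi_2\,D_2\phi_3+\tfrac12N^2\,\partial\phi_2\cdot\partial\phi_3\Bigr]\,. \label{cubic}
\end{equation}

We first integrate over the three directions orthogonal to $\Sigma$, at fixed $z$. The Gram determinant of the momenta is $-N^2$, so the delta functions give $\int\phi_1\phi_2\phi_3=F_1F_2F_3/N$.

Let $\alpha_1$ denote $D_1$ acting on $\phi_2$, and define $\alpha_2$, $\alpha_3$ cyclically. After integration by parts, $D_1$ acting on $\phi_3$ equals $-\alpha_1$. The first two terms of~(\ref{cubic}) then form a square,
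\begin{equation}
-\tfrac12\,(p_{23}\alpha_1+p_{31}\alpha_2+p_{12}\alpha_3)^2\,\phi_1\phi_2\phi_3\,.
\end{equation}
On the integrated product, $\alpha_1=-p_1\cdot\partial/\partial x_2$. Equation~(\ref{y}) and its cyclic images give
\begin{equation}
p_{23}\,\alpha_1=\tfrac N2\,(\partial_{y_2}+\partial_{y_3}-\partial_{y_1})\,,
\end{equation}
so the operator being squared is $\frac N2\sum_a\partial_{y_a}$.

The operator $\sum_a\partial_{z_a}$ is a total derivative in $z$, and we may add its square under the integral. The first two terms therefore contribute to $S_3$
\begin{equation}
-\frac N{128\pi G}\int_\Sigma\di^{D-3}z\,\Bigl(\sum_a\nabla_a\Bigr)^2F_1F_2F_3\,.
\end{equation}
Using $\nabla_1^2F_1=-16\pi G\,\delta(y_1)\,\delta(z-z_1)$, this is
\begin{equation}
\frac N8\sum_{\rm cyc}\Bigl[\delta(y_1)F_{12}F_{13}-\frac1{8\pi G}\int_\Sigma\di^{D-3}z\;F_1\nabla_2F_2\cdot\nabla_3F_3\Bigr]\,.
\end{equation}

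The last term of~(\ref{cubic}) equals $-\frac14N^2\sum_{\rm cyc}\phi_2\phi_3\,\Box\phi_1$ up to a divergence. Since $\Box\phi_1$ is $-16\pi G$ times the delta function on the first line, it adds $\frac N4\sum_{\rm cyc}\delta(y_1)F_{12}F_{13}$ to $S_3$. The boundary terms at large $|z|$ fall as $|z|^{7-2D}$ and vanish. The total is
\begin{equation}
S_3=\frac N8\sum_{\rm cyc}\Bigl[3\,\delta(y_1)F_{12}F_{13}-\frac1{8\pi G}\int_\Sigma\di^{D-3}z\;F_1\nabla_2F_2\cdot\nabla_3F_3\Bigr]\,. \label{bulkresult}
\end{equation}
Adding~(\ref{lineresult}) gives~(\ref{chiD}).

\begin{thebibliography}{99}

\bibitem{FPVV} M. Fabbrichesi, R. Pettorino, G. Veneziano and G.A. Vilkovisky, Nucl. Phys. B419 (1994) 147.

\bibitem{tHooft} G. 't Hooft, Phys. Lett. B198 (1987) 61.

\bibitem{ACV} D. Amati, M. Ciafaloni and G. Veneziano, Phys. Lett. B197 (1987) 81; Nucl. Phys. B347 (1990) 550.

\bibitem{Upadhyay} S. Upadhyay, {\em On symmetries of gravitational on-shell boundary action at null infinity}, arXiv:2501.07136.

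\bibitem{IKMM} J. Isen, P. Kraus, R. Monten and R.M. Myers, arXiv:2603.17045.

\bibitem{DPV} P.H. Damgaard, L. Plant\'e and P. Vanhove, JHEP 11 (2021) 213.

\bibitem{Magnus} J.-H. Kim, J.-W. Kim, S. Kim and S. Lee, JHEP 01 (2025) 111; J.-W. Kim, R. Patil, T. Scheopner and J. Steinhoff, JHEP 03 (2026) 241, arXiv:2511.05649.

\bibitem{GLP} R. Gonzo, J. Lewis and A. Pound, arXiv:2409.03437.

\bibitem{review} P. Di Vecchia, C. Heissenberg, R. Russo and G. Veneziano, Phys. Rep. 1083 (2024) 1.

\bibitem{ADGR} F. Alessio, V. Del Duca, R. Gonzo and E. Rosi, arXiv:2601.21687.

\bibitem{multi} {\em All elastic amplitudes in the (black hole) eikonal phase}, arXiv:2512.09445.

\bibitem{LPSW} F. Loebbert, J. Plefka, C. Shi and T. Wang, arXiv:2012.14224.

\bibitem{JS} C.R.T. Jones and M. Solon, arXiv:2208.02281.

\bibitem{lightray} R. Bousso, Phys. Rev. D94 (2016) 024018; C. C\'ordova and S.-H. Shao, Phys. Rev. D98 (2018) 125015.

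\bibitem{Smith} F.T. Smith, Phys. Rev. 118 (1960) 349.

\bibitem{CHW} S. Caron-Huot and M. Wilhelm, JHEP 12 (2016) 010.

\bibitem{PRSS} O. Parrikar, H. Rajgadia, V. Singh and J. Sorce, arXiv:2403.02377.

\bibitem{Goldberg} J.N. Goldberg, Phys. Rev. 111 (1958) 315.

\bibitem{TKS} K. Tanabe, S. Kinoshita and T. Shiromizu, Phys. Rev. D84 (2011) 044055.

\bibitem{AS} P.C. Aichelburg and R.U. Sexl, Gen. Rel. Grav. 2 (1971) 303; T. Dray and G. 't Hooft, Nucl. Phys. B253 (1985) 173.

\bibitem{Weinberg} S. Weinberg, Phys. Rev. 140 (1965) B516.

\bibitem{BR} J.-L. Clerc, T. Kobayashi, B. {\O}rsted and M. Pevzner, Math. Ann. 349 (2011) 395.

\bibitem{ES} R. Epstein and I.I. Shapiro, Phys. Rev. D22 (1980) 2947.

\end{thebibliography}

\end{document}
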